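\documentclass[reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz-cd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{construction}[proposition]{Construction}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Sp}{\mathcal{S}\mathrm{p}}
\newcommand{\Spc}{\mathcal{S}\mathrm{pc}}
\newcommand{\Vect}{\mathrm{Vect}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Tot}{\mathrm{Tot}}
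\newcommand{\fib}{\mathrm{fib}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Oi}{\Omega^\infty}
\newcommand{\Si}{\Sigma^\infty}

\title{Cofree Tate coalgebras and the metastable Adams spectral sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the mod $2$ homology of the connected Eilenberg--MacLane objects of the metastable category, and we express the $E_2$-page of its Adams spectral sequence in terms of classical unstable Ext groups. These problems were posed by Nervo. The main tool is a Snaith splitting for Tate coalgebras. It also shows that a connected $p$-local spectrum is a retract of a suspension spectrum exactly when its Tate diagonal lifts to the homotopy fixed points.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The diagonal of a space leaves a trace on its suspension spectrum, and one may ask how much of unstable homotopy theory this trace retains. Klein showed that in the metastable range a spectrum $X$ is a suspension spectrum as soon as one obstruction $X \to \Sigma (X^{\otimes 2})_{hC_2}$ vanishes \cite{Klein}. Heuts organized nullhomotopies of this obstruction, together with their higher analogues, into a tower of categories of Tate coalgebras which interpolates between spectra and spaces \cite{Heuts}. Recently Nervo has developed the second stage of this tower, the \emph{metastable category}, as a homotopy theory in its own right, with spheres, EHP sequences and a Hilton--Milnor theorem \cite{Nervo}.

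For spaces, the basic computational input is Serre's determination of the cohomology of Eilenberg--MacLane spaces, on which the unstable Adams spectral sequence rests. Its metastable counterpart has been missing. In \cite[\S4]{Nervo} Nervo asks for a description of the cofree Tate coalgebra functor, for the homology of the metastable Eilenberg--MacLane objects, and for an algebraic description of the $E_2$-page of the resulting Adams spectral sequence. We address these three problems for connected objects. Most of the argument works at any prime $p$, and the metastable category is the case $p=2$.

\begin{definition}
A \emph{Tate coalgebra} is a spectrum $X$ with a lift of the Tate diagonal $X \to (X^{\otimes p})^{tC_p}$ to $(X^{\otimes p})^{hC_p}$. We write $\M$ for the category of Tate coalgebras and $C \colon \Sp \to \M$ for the right adjoint of the forgetful functor. For a spectrum $X$ we put
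\[ DX = (X^{\otimes p})_{hC_p}, \qquad D_mX = (X^{\otimes m})_{h\Sigma_m}, \qquad \Sym(X) = \bigoplus_{m \geq 0} D_mX. \]
\end{definition}

Throughout, $\Si$ and $\Oi$ have their classical meaning. The functor written $\Si\Oi$ in \cite{Nervo} is our $C$, followed by the forgetful functor.

Let $\Vect_+$ be the category of positively graded $\F_p$-vector spaces, which we identify with the homotopy category of connected $\F_p$-module spectra. The Adams spectral sequence in $\M$ is governed by the comonad $\Gamma V = H_*(CV)$ on $\Vect_+$. We also write $S(V) = \bigoplus_m H_*(\Sigma_m; V^{\otimes m})$ and $D(V) = H_*(C_p; V^{\otimes p})$, so that $H_*\Sym(X) = S(H_*X)$ and $H_*DX = D(H_*X)$.

\begin{theorem}[Cofree theorem, see Theorem \ref{thm:cofree}] \label{thm:A}
For every connected spectrum $E$ there is a natural $p$-local equivalence
\[ \Sym(CE) \simeq \Si_+\Oi E \otimes \Sym(DCE). \]
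Up to natural isomorphism, $\Gamma$ is the only endofunctor of $\Vect_+$ which preserves filtered colimits and satisfies $S(\Gamma V) \cong H_*(\Oi V) \otimes S(D(\Gamma V))$ naturally in $V$.
\end{theorem}

At the prime $2$ we solve this equation explicitly. In the next statement $Q_i$ is a formal symbol, defined for $i \geq 0$, with $|Q_ix| = 2|x|+i$.

\begin{theorem}[Homology theorem, see Theorem \ref{thm:homology}] \label{thm:B}
Let $p=2$ and $n \geq 1$. The homology of the metastable Eilenberg--MacLane object $C(\Sigma^n\F_2)$ has a homogeneous basis indexed by the set $B$ of formal expressions generated by the following rules.
\begin{enumerate}
\item $\Sq^I\iota \in B$, of degree $n+|I|$, for every admissible sequence $I$ of excess at most $n$.
\item $Q_{i_1}\cdots Q_{i_s}\{x,y\} \in B$ for $s \geq 0$, $i_1 \leq \dots \leq i_s$ and an unordered pair of distinct elements $x,y \in B$. Here $|\{x,y\}| = |x|+|y|$.
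\item $Q_{i_1}\cdots Q_{i_s}Q_kx \in B$ for $s \geq 1$, $i_1 \leq \dots \leq i_s$, $k < i_s$ and $x \in B$.
\end{enumerate}
\end{theorem}

A Tate coalgebra $X$ has an underlying space $GX$, which is the fiber of a James--Hopf map $j \colon \Oi X \to \Oi DX$. For a connected pointed space $Y$, write $\Ext^{s,t}(Y)$ for the $E_2$-page of its classical unstable Adams spectral sequence. This is an Ext group of the unstable coalgebra $H_*Y$.

\begin{theorem}[Adams theorem, see Theorem \ref{thm:adams}] \label{thm:C}
Let $X$ be a connected Tate coalgebra. The $E_2$-page of its Adams spectral sequence fits into a natural long exact sequence
\[ \cdots \to E_2^{s,t}(X) \to \Ext^{s,t}(\Oi X) \xrightarrow{j_*} \Ext^{s,t}(\Oi DX) \to E_2^{s+1,t}(X) \to \cdots. \]
If $H_*X$ has finite type, the spectral sequence converges completely to $\pi_*(GX)^\wedge_p$.
\end{theorem}

All three theorems rest on the next one, which concerns ordinary spectra as well.

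\begin{theorem}[Splitting theorem, see Theorem \ref{thm:split} and Corollary \ref{cor:spacelike}] \label{thm:D}
For a connected Tate coalgebra $X$ there is a natural $p$-local equivalence $\Si_+\Oi X \simeq \Sym(X)$. Consequently a connected $p$-local spectrum is a retract of a suspension spectrum if and only if it admits a Tate coalgebra structure.
\end{theorem}

For suspension spectra such a splitting is due to Snaith \cite{Snaith}. Retracts of suspension spectra were studied by Kuhn \cite{Kuhn84}, and Nervo observed that they admit Tate coalgebra structures \cite[\S1.1]{Nervo}. The converse says that at the prime $2$ Klein's class is the only obstruction to being such a retract, with no restriction on the dimension.

\begin{remark}
We do not obtain a presentation of $\Gamma$-coalgebras by operations and relations, and Theorem \ref{thm:B} is an additive statement. Theorem \ref{thm:C} avoids the need for such a presentation. For example, let $p=2$ and let $X$ come from a connected space $Z$. Then $j$ is the classical James--Hopf map $QZ \to QD_2Z$ \cite[\S3]{Nervo}. The homology of both spaces is known \cite{CLM}, and the effect of $j$ on homology is studied in \cite{Kuhn83}.
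\end{remark}

The proof has three steps.
\begin{enumerate}
\item We build $CE$ as the limit of a tower, and note that the James--Hopf fibration of a cofree object is trivial.
\item We iterate the James--Hopf map to obtain maps $\Si\Oi X \to D_mX$. For suspension spectra they form a triangular matrix whose diagonal entries have degree $[\Sigma_m : P_m]$, where $P_m$ is a Sylow $p$-subgroup.
\item We resolve an arbitrary connected Tate coalgebra by suspension spectra. This proves Theorem \ref{thm:D}, which we then apply to the fibration in (1).
\end{enumerate}
The tower in (1) is dual to Kelly's construction of free algebras \cite{Kelly}. Two techniques come from the work of Bachmann and Burklund on $\E_\infty$-coalgebras \cite{BB}: limits of coalgebras are computed along towers which are constant in each range of degrees, and dependence on a vector space is controlled by the finite length of polynomial functors. The comparison of iterated James--Hopf maps with Sylow transfers in (2) goes back to Kahn--Priddy \cite{KP} and Kuhn \cite{Kuhn82}. The new point is that it needs only a Tate coalgebra structure.

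\subsection*{Outline}
In \S\ref{sec:tate} we recall Tate coalgebras and the James--Hopf map. Cofree objects are constructed in \S\ref{sec:cofree}, and resolutions by spaces in \S\ref{sec:res}. The splitting theorem is proved in \S\ref{sec:split}. In \S\ref{sec:main} we deduce the other three theorems.

\subsection*{Notation and Conventions}
\begin{enumerate}
\item Categories are $\infty$-categories. We write $\Sp$ for spectra and $\Spc_*$ for pointed spaces.
\item Homology has coefficients in $\F_p$.
\item A spectrum is \emph{$c$-connective} if $\pi_i = 0$ for $i<c$, and \emph{connected} if it is $1$-connective. A map is $c$-connective if its fiber is.
\item We use the same letter for a Tate coalgebra and its underlying spectrum. The full subcategory of connected Tate coalgebras is $\M_+ \subseteq \M$.
\item For $Z \in \Spc_*$ we put $QZ = \Oi\Si Z$ and $DZ = (Z^{\wedge p})_{hC_p}$.
\end{enumerate}

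\section{Tate coalgebras} \label{sec:tate}

For $p=2$ the definition and the first two results below can be found in \cite{Heuts} and \cite[\S\S2--3]{Nervo}. We include proofs that apply to every prime. Put
\[ FX = X \times_{(X^{\otimes p})^{tC_p}} (X^{\otimes p})^{hC_p}. \]
There is a natural fiber sequence $DX \to FX \xrightarrow{\epsilon} X$, so $F$ preserves filtered colimits. There is also a natural map $\phi \colon FX \to X^{\otimes p}$, whose restriction to $DX$ is the transfer. The functor $F$ is lax symmetric monoidal, and $\epsilon$ and $\phi$ are monoidal transformations \cite[Theorem I.3.1 and Proposition III.3.1]{NS}. A Tate coalgebra structure on $X$ is the same as a section $s$ of $\epsilon$.

\begin{definition}
Let $\C$ be the comma category of triples $\mathbf{X} = (X_1, X_0, a \colon X_1 \to FX_0)$. The category $\M$ is the full subcategory of $\C$ on the triples for which $\epsilon a \colon X_1 \to X_0$ is an equivalence. We write its objects as $(X,X,s)$, with $\epsilon s = \id$.
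\end{definition}

Given $W \in \M$ and a spectrum $Y$, let
\[ \nu \colon \Map_{\Sp}(W,Y) \to \Map_{\Sp}(W,FY), \qquad f \mapsto Ff \circ s_W. \]
This is a section of $\epsilon_*$, natural in $Y$, and
\begin{equation} \label{eq:map}
\Map_{\C}(W,\mathbf{X}) \simeq \Map_{\Sp}(W,X_1) \times_{\Map_{\Sp}(W,FX_0)} \Map_{\Sp}(W,X_0),
\end{equation}
where the fiber product is formed along $a_*$ and $\nu$.

\begin{lemma}
The category $\M$ is pointed and presentably symmetric monoidal. The forgetful functor $\M \to \Sp$ is conservative, symmetric monoidal and preserves colimits.
\end{lemma}

\begin{proof}
The category $\C$ is the lax equalizer of the functors $\Sp \times \Sp \to \Sp$ sending $(X_1,X_0)$ to $X_1$ and to $FX_0$. By \cite[Proposition II.1.5 and Construction IV.2.1]{NS} it is presentable and symmetric monoidal, with colimits and tensor products computed on the pair $(X_1,X_0)$. Now $\epsilon a$ is a monoidal transformation between colimit preserving symmetric monoidal functors. The full subcategory on which it is invertible therefore inherits these properties. It is pointed because $F0 = 0$.
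\end{proof}

It follows that there is a unique colimit preserving symmetric monoidal functor $L \colon \Spc_* \to \M$ \cite[Proposition 4.8.2.11]{HA}. The underlying spectrum of $LZ$ is $\Si Z$, and the right adjoint of $L$ is $GX = \Map_{\M}(\Ss,X)$. It also follows that $D$ lifts to an endofunctor of $\M$, with $DLZ \simeq LDZ$.

\begin{lemma} \label{lem:jh}
For $X \in \M$ there is a natural fiber sequence of pointed spaces
\[ GX \to \Oi X \xrightarrow{j} \Oi DX. \]
\end{lemma}

\begin{proof}
The section $s$ identifies $DX$ with the cofiber of $s \colon X \to FX$, naturally in $X \in \M$. Let $\rho \colon FX \to DX$ be the resulting projection. Take $W = \Ss$ in \eqref{eq:map} and put $j = \rho_* \circ \nu$.
\end{proof}

We shall need to know $j$ only on components. For $Z \in \Spc_*$ the group $\pi_0\Si Z$ is free abelian on the components of $Z$ other than that of the base point. We call these the \emph{proper} components. The proper components of $DZ$ are the $C_p$-orbits of $p$-tuples of proper components of $Z$.

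\begin{lemma} \label{lem:pi0}
Let $T$ be a finite set of proper components of $Z$, and let $f = \sum_{z \in T} z \in \pi_0 LZ$. Then $j(f)$ is the sum of the $C_p$-orbits of non-constant tuples in $T^p$, each taken once.
\end{lemma}

\begin{proof}
The image of $j(f)$ in $\pi_0FLZ$ is $\nu(f) - s(f)$. By naturality $\phi\nu(f) = f^{\otimes p}$. Each $z$ comes from a map $\Ss \to LZ$ in $\M$, so $s(z) = \nu(z)$. Hence the transfer of $j(f)$ is
\[ f^{\otimes p} - \sum_{z \in T} z^{\otimes p}, \]
the sum of the non-constant tuples. The transfer sends the orbit of a tuple $w$ to $\sum_{g \in C_p} gw$, so it is injective on $\pi_0$. Since $C_p$ acts freely on non-constant tuples, the claim follows.
\end{proof}

\section{Cofree objects} \label{sec:cofree}

The functor $F$ does not preserve limits. We circumvent this with a tower which is eventually constant in each range of degrees.

\begin{lemma} \label{lem:conn}
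If $f \colon X \to Y$ is a $c$-connective map of connected spectra, then $Df$ is $(c+1)$-connective.
\end{lemma}

\begin{proof}
The fiber of $f^{\otimes p}$ is an iterated extension of the spectra $X^{\otimes a} \otimes \fib(f) \otimes Y^{\otimes b}$ with $a+b = p-1 \geq 1$. Homotopy orbits preserve connectivity.
\end{proof}

\begin{construction} \label{cons:step}
Let $\mathbf{X} = (X_1,X_0,a) \in \C$ and $\pi = \epsilon a$. Put $P = FX_0 \times_{X_0} X_1$. There are maps $(a,\id) \colon X_1 \to P$ and $(F\pi,\epsilon) \colon FX_1 \to P$, and we set
\[ X_2 = X_1 \times_P FX_1. \]
The second projection $a'$ defines an object $\mathbf{X}' = (X_2,X_1,a')$. The first projection, together with $\pi$, defines a morphism $\mathbf{X}' \to \mathbf{X}$. The map $\pi' = \epsilon a'$ is homotopic to the first projection, so
\begin{equation} \label{eq:layer}
\fib(\pi') \simeq \fib(FX_1 \to P) \simeq \fib(D\pi \colon DX_1 \to DX_0).
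\end{equation}
\end{construction}

\begin{lemma} \label{lem:step}
For $W \in \M$ the map $\Map_{\C}(W,\mathbf{X}') \to \Map_{\C}(W,\mathbf{X})$ is an equivalence.
\end{lemma}

\begin{proof}
Write $h(Y) = \Map_{\Sp}(W,Y)$ and consider the diagram
\[ \begin{tikzcd}
h(X_2) \ar[r] \ar[d] & h(FX_1) \ar[d] & h(X_1) \ar[l, "\nu"'] \ar[d, equal] \\
h(X_1) \ar[r] \ar[d, equal] & h(P) \ar[d] & h(X_1) \ar[l] \ar[d, "\pi_*"] \\
h(X_1) \ar[r] & h(FX_0) & h(X_0). \ar[l, "\nu"']
\end{tikzcd} \]
By \eqref{eq:map} the map in question goes from the pullback of the top row to that of the bottom row. The upper left square is cartesian by construction. The lower right square is cartesian by the pasting law: when it is pasted with the cartesian square defining $h(P)$, both horizontal composites are identities. So all three rows have the same pullback.
\end{proof}

\begin{proposition} \label{prop:tower}
Let $E$ be a connected spectrum. Then $CE$ is the limit of a natural tower of connected spectra
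\[ E = E_0 \leftarrow E_1 \leftarrow E_2 \leftarrow \cdots \]
in which $E_{n+1} \to E_n$ is $(n+2)$-connective. Moreover:
\begin{enumerate}
\item $CE$ is connected, and $C$ preserves filtered colimits of connected spectra.
\item If each $\pi_iE$ is killed by some power of $p$, then so is each $\pi_iCE$.
\item If each $\pi_iE$ is finite, then so is each $\pi_iCE$.
\end{enumerate}
\end{proposition}

\begin{proof}
Start with $\mathbf{X}^{0} = (FE,E,\id)$. By \eqref{eq:map} we have $\Map_{\C}(W,\mathbf{X}^0) \simeq \Map_{\Sp}(W,E)$. Iterating Construction \ref{cons:step} gives a tower $\mathbf{X}^n = (E_{n+1},E_n,a_n)$ in $\C$. The fiber of $E_1 \to E_0$ is $DE$, which is $2$-connective. By \eqref{eq:layer} and Lemma \ref{lem:conn}, the map $E_{n+1} \to E_n$ is $(n+2)$-connective for all $n$.

Each homotopy group of the tower is thus eventually constant. Lemma \ref{lem:conn} then gives $F(\lim E_n) \simeq \lim FE_n$. Hence $\lim \mathbf{X}^n$ exists in $\C$ and is computed componentwise. It lies in $\M$, since the connectivity of $\epsilon a_n$ tends to infinity. By Lemma \ref{lem:step} it represents $W \mapsto \Map_{\Sp}(W,E)$, so it is $CE$.

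Each $E_n$ is obtained from $E$ by finitely many applications of $D$, fibers and extensions, and $\pi_iCE = \pi_iE_n$ for large $n$. These operations preserve filtered colimits. On spectra that are bounded below they also preserve the conditions in (2) and (3).
\end{proof}

\begin{proposition} \label{prop:product}
Let $E$ be a connected spectrum and $e \colon CE \to E$ the counit. Then
\[ (\Oi e, j) \colon \Oi CE \to \Oi E \times \Oi DCE \]
is an equivalence. It identifies $GCE \to \Oi CE$ with the inclusion of the first factor.
\end{proposition}

\begin{proof}
This is a map over the connected space $\Oi DCE$. By Lemma \ref{lem:jh}, on fibers it is the composite $GCE \to \Oi CE \to \Oi E$, which is an equivalence by adjunction.
\end{proof}

\section{Resolutions by spaces} \label{sec:res}

\begin{lemma} \label{lem:G}
The restriction of $G$ to $\M_+$ takes values in connected spaces, preserves geometric realizations and is conservative.
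\end{lemma}

\begin{proof}
If $X$ is connected, then $\Oi DX$ is simply connected, so $GX$ is connected by Lemma \ref{lem:jh}. The functor $D$ preserves geometric realizations, and so does $\Oi$ on connective spectra \cite[Proposition 1.4.3.9]{HA}. Geometric realization preserves fiber sequences with connected base \cite[Lemma 5.5.6.17]{HA}. This gives the second claim.

Let $f$ be a map in $\M_+$ for which $Gf$ is an equivalence. The square formed by $\Oi f$, $\Oi Df$ and the two James--Hopf maps is then cartesian, so $\Oi\fib(f) \simeq \Oi\fib(Df)$. The map $f$ is $0$-connective. If it is $c$-connective with $c \geq 0$, then $Df$ is $(c+1)$-connective by Lemma \ref{lem:conn}, and hence so is $f$. Therefore $\fib(f) = 0$.
\end{proof}

\begin{corollary} \label{cor:res}
Every $X \in \M_+$ is the geometric realization of a simplicial object of $\M_+$ whose terms have the form $LZ$, with $Z$ a connected space.
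\end{corollary}

\begin{proof}
The bar construction $(LG)^{\bullet+1}X \to X$ splits after applying $G$. By Lemma \ref{lem:G} it is a colimit diagram, and its terms have the stated form.
\end{proof}

\section{The Snaith splitting} \label{sec:split}

Since $DX$ is again a Tate coalgebra, the James--Hopf map can be iterated. We write $j^s \colon \Oi X \to \Oi D^sX$ for its $s$-fold iterate, with $j^0 = \id$.

\begin{construction}
Write $m \geq 1$ as $p^{s_1} + \dots + p^{s_l}$, with no power of $p$ repeated more than $p-1$ times. The product $P_m$ of the iterated wreath products $C_p^{\wr s_i}$ is a Sylow $p$-subgroup of $\Sigma_m$, and $\bigotimes_i D^{s_i}X \simeq (X^{\otimes m})_{hP_m}$. For $X \in \M$ form the composite
\[ \Oi X \xrightarrow{(j^{s_i})_i} \bigwedge_i \Oi D^{s_i}X \to \Oi (X^{\otimes m})_{hP_m} \to \Oi D_mX, \]
and let $\theta_m \colon \Si\Oi X \to D_mX$ be its adjoint. Note that $\theta_1$ is the counit. If $X$ is connected, then $D_mX$ is $m$-connective, and we obtain a map
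\[ \theta \colon \Si\Oi X \to \prod_{m \geq 1} D_mX \simeq \bigoplus_{m \geq 1} D_mX, \]
natural in $X \in \M_+$.
\end{construction}

\begin{lemma} \label{lem:spaces}
If $Z$ is a connected pointed space, then $\theta$ is a $p$-local equivalence for $X = LZ$.
\end{lemma}

\begin{proof}
For an arbitrary pointed space $Z$, let $\mathrm{Fr}(Z)$ be the free $\E_\infty$-space on $Z$ with the base point as unit. There is a natural map $\mathrm{Fr}(Z) \to QZ$, which is an equivalence when $Z$ is connected \cite{May}. The ring $\Si_+\mathrm{Fr}(Z)$ is the free $\E_\infty$-ring on the object $\Si_+Z \simeq \Ss \oplus \Si Z$ under $\Ss$. Thus
\[ \Si_+\mathrm{Fr}(Z) \simeq \Sym(\Si Z), \]
naturally in $Z$. On $\pi_0$ this sends the class of a proper component $z$ to $1+z$. Restricting $\theta_m$ to the $k$-th summand gives maps
\[ \theta_{k,m} \colon D_k\Si Z \to D_m\Si Z, \]
natural in all pointed spaces $Z$.

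The functor $Z \mapsto D_k\Si Z$ is $k$-homogeneous in the sense of \cite{Goodwillie}. Hence $\theta_{k,m}$ is null for $k>m$. When $Z$ is connected, $\theta$ is therefore given in each degree by a finite triangular matrix. It suffices to prove that every $\theta_{m,m}$ is a $p$-local equivalence.

A map of $m$-homogeneous functors is an equivalence if it is one on $m$-th cross effects \cite[\S3]{Goodwillie}. Here the cross effect is $(Z_1,\dots,Z_m) \mapsto \Si Z_1 \wedge \dots \wedge Z_m$, which preserves colimits in each variable. So we need only show that the self-map of $\Ss$ obtained at $(S^0,\dots,S^0)$ has degree prime to $p$.

Take $Z = \{*,z_1,\dots,z_m\}$. Then $\pi_0\Sym(\Si Z) = \mathbb{Z}[z_1,\dots,z_m]$, and the degree in question is the coefficient of $z_1\cdots z_m$ in $\theta_{m,m}(z_1\cdots z_m)$. For $T \subseteq \{z_1,\dots,z_m\}$, the polynomial $\prod_{z \in T}(1+z)$ is the class of a component of $\mathrm{Fr}(Z)$, and this component maps to $f_T = \sum_{z \in T}z \in \pi_0QZ$. Expanding $\prod_i((1+z_i)-1)$, we find
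\[ \theta_{m,m}(z_1\cdots z_m) = \sum_T (-1)^{m-|T|}\,\theta_m(f_T). \]

By Lemma \ref{lem:pi0} and induction on $s$, the element $j^s(f_T)$ is a sum of distinct $C_p^{\wr s}$-orbits on $T^{p^s}$, and every orbit of a tuple without repetitions occurs in it. Consequently $\theta_m(f_T)$ is the sum of the monomials attached to a set of $P_m$-orbits on $T^m$, and this set contains every orbit of a tuple without repetitions. The coefficient of $z_1\cdots z_m$ is therefore $0$ if $|T|<m$, and is $[\Sigma_m:P_m]$ if $|T|=m$. This index is prime to $p$.
\end{proof}

\begin{theorem} \label{thm:split}
For every $X \in \M_+$ the map $\theta$ is a $p$-local equivalence. In particular $H_*\Oi X \cong S(H_*X)$ as graded vector spaces, naturally in $X \in \M_+$.
\end{theorem}

\begin{proof}
The source and target of $\theta$ preserve geometric realizations in $\M_+$, and $p$-local equivalences are closed under colimits. Combine Corollary \ref{cor:res} with Lemma \ref{lem:spaces}.
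\end{proof}

The first summand of the target thus provides a natural section
\[ \sigma_X \colon X_{(p)} \to (\Si\Oi X)_{(p)} \]
of the localized counit. For any spectrum $X$, let $\delta_p \colon X \to \Sigma DX$ be the connecting map of $DX \to FX \to X$.

\begin{corollary} \label{cor:spacelike}
\begin{enumerate}
\item A connected $p$-local spectrum is a retract of a suspension spectrum if and only if $\delta_p$ is null.
\item A connected finite spectrum is a retract of a suspension spectrum if and only if $\delta_p$ is null for every prime $p$.
\end{enumerate}
\end{corollary}

\begin{proof}
The map $\delta_p$ is null exactly when $X$ admits a Tate coalgebra structure. By naturality it is null on retracts of suspension spectra.

Conversely, suppose that $X$ is connected and $p$-local and that $\delta_p$ is null. Then $\Si\Oi X$ is $p$-local too, so $\sigma_X$ exhibits $X$ as a retract of it.

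For (2), let $K$ be the fiber of $\Si\Oi X \to X$. The sections $\sigma_X$ show that the connecting map $X \to \Sigma K$ vanishes in $[X,\Sigma K_{(p)}]$ for every $p$. As $X$ is finite, this group is $[X,\Sigma K]_{(p)}$. So the connecting map is null.
\end{proof}

\section{Main results} \label{sec:main}

\begin{theorem} \label{thm:cofree}
\begin{enumerate}
\item For connected $E$ there is a natural $p$-local equivalence
\[ \Sym(CE) \simeq \Si_+\Oi E \otimes \Sym(DCE). \]
\item Up to natural isomorphism, $\Gamma$ is the only endofunctor of $\Vect_+$ which preserves filtered colimits and admits a natural isomorphism
\begin{equation} \label{eq:gamma}
S(\Gamma V) \cong H_*(\Oi V) \otimes S(D(\Gamma V)).
\end{equation}
\item If $p=2$ and $E$ is connected, then $\Si\Oi E$ is $2$-locally a retract of $CE$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Apply $\Si_+$ to Proposition \ref{prop:product}, and use Theorem \ref{thm:split} for the connected Tate coalgebras $CE$ and $DCE$.

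(2) By (1) and Proposition \ref{prop:tower}, $\Gamma$ has both properties. For uniqueness we may restrict to finite dimensional $V$. Call a functor from such $V$ to vector spaces \emph{finite} if it has finite dimensional values, is polynomial of some degree $e$, and factors through the truncation $V \mapsto V_{\leq d}$ for some $d$. Finite functors are closed under subquotients, finite sums and tensor products. A functor with bounds $e$ and $d$ vanishes if it vanishes on $(\bigoplus_{i=1}^d\Sigma^i\F_p)^{\oplus e}$, and evaluation is exact. Hence finite functors have finite length, and direct summands can be cancelled by the Krull--Schmidt theorem. The functor $H_d(\Oi V)$ is finite, because $\Oi V$ is connected and takes sums to products.

Let $\Gamma'$ be any solution. In degree $d$, equation \eqref{eq:gamma} reads
\[ \Gamma'_d \oplus A_d \cong B_d, \]
where $A_d$ collects the terms of $S(\Gamma')$ with $m \geq 2$ and $B_d$ is the degree $d$ part of the right hand side. Both $A_d$ and $B_d$ are built from the functors $H_i(\Oi V)$ and $\Gamma'_i$ with $i<d$, together with $H_d(\Oi V)$. Assume inductively that $\Gamma'_i \cong \Gamma_i$ is finite for $i<d$. Then $A_d$ and $B_d$ are the same for $\Gamma'$ as for $\Gamma$, and the bar complexes computing the group homology show that they are finite. So $\Gamma'_d$ and $\Gamma_d$ are finite, and cancelling $A_d$ gives $\Gamma'_d \cong \Gamma_d$.

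(3) We work $2$-locally. Put $Z = \Oi E$. The unit $\eta \colon Z \to QZ$ factors through $GLZ$, so $j\eta$ is null. For $p=2$ and $m \geq 2$, some exponent $s_i$ in the definition of $\theta_m$ is positive, so $\theta_m \circ \Si\eta$ is null. Hence $\sigma_{LZ} \simeq \Si\eta$. Let $\kappa \colon LZ \to CE$ be the map in $\M$ for which $e\kappa$ is the counit $\Si\Oi E \to E$. By naturality of $\sigma$,
\[ \Si\Oi(e) \circ \sigma_{CE} \circ \kappa \simeq \Si\Oi(e\kappa) \circ \Si\eta \simeq \id. \qedhere \]
\end{proof}

We now take $p=2$. For a power series $w(t)$ without constant term, put
\[ r_s(w) = \frac{w(t^{2^s})}{\prod_{i=0}^{s-1}(1-t^{2^s-2^i})} \quad (s \geq 0), \qquad \lambda(w) = \frac{w(t)^2-w(t^2)}{2}. \]
Suppose that $w$ counts the elements $x$ of a graded set. Then $r_s(w)$ counts the symbols $Q_{i_1}\cdots Q_{i_s}x$ with $0 \leq i_1 \leq \dots \leq i_s$, and $\lambda(w)$ counts the unordered pairs of distinct elements. Let $f_n$ be the series counting the symbols $\Sq^I\iota$ of Theorem \ref{thm:B}(1). It is the Poincar\'e series of the free unstable module on a class of degree $n$.

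\begin{theorem} \label{thm:homology}
Let $p=2$, let $V \in \Vect_+$ have finite type, and put $f = \sum_n (\dim V_n) f_n$. The Poincar\'e series $g$ of $H_*(CV)$ is the unique series without constant term which satisfies
\begin{equation} \label{eq:series}
g = f + \sum_{s \geq 0} r_s(\lambda(g)) + \sum_{s \geq 1}\big(r_s(r_1(g)) - r_{s+1}(g)\big).
\end{equation}
For $V = \Sigma^n\F_2$ it counts the set $B$ of Theorem \ref{thm:B}.
\end{theorem}

\begin{proof}
The series $g$ is defined by Proposition \ref{prop:tower}(3). Write $\mathrm{Ex}(\sum a_dt^d) = \prod_d(1+t^d)^{a_d}$. This operation is injective and takes sums to products. We use the following classical computations, in which $W \in \Vect_+$ has Poincar\'e series $w$.

The algebra $S(W)$ is polynomial on the classes $Q_{i_1}\cdots Q_{i_s}x$ with $0 < i_1 \leq \dots \leq i_s$, where $x$ runs through a basis of $W$ and $Q_i$ is the Dyer--Lashof operation in lower indexing \cite[Part I]{CLM}. The operation $Q_0$ is squaring. So $S(W)$ has Poincar\'e series $\mathrm{Ex}(\sum_s r_s(w))$, and its weight two part $D(W)$ has Poincar\'e series $\lambda(w)+r_1(w)$. Similarly, $H^*K(\F_2,n)$ is polynomial on the admissible classes $\Sq^I\iota$ of excess less than $n$, and the admissible classes of excess $n$ are their iterated squares \cite{Serre}. So $H_*(\Oi V)$ has Poincar\'e series $\mathrm{Ex}(f)$.

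Equation \eqref{eq:gamma} now becomes
\[ \sum_{s \geq 0} r_s(g) = f + \sum_{s \geq 0} r_s\big(\lambda(g)+r_1(g)\big). \]
Since $r_0$ is the identity, this rearranges to \eqref{eq:series}. The coefficient of $t^d$ on the right of \eqref{eq:series} involves only coefficients of $g$ in degrees less than $d$, so the solution is unique.

Finally, $r_s(r_1(g))$ counts the symbols $Q_{i_1}\cdots Q_{i_s}Q_kx$ with $i_1 \leq \dots \leq i_s$ and $k$ arbitrary, while $r_{s+1}(g)$ counts those with $k \geq i_s$. The three terms of \eqref{eq:series} thus correspond to the three rules defining $B$.
\end{proof}

\begin{example}
The metastable $K(\F_2,1)$ has Poincar\'e series
\[ t + t^2 + t^3 + 2t^4 + 4t^5 + 8t^6 + 16t^7 + 34t^8 + \cdots. \]
For every $n \geq 1$, the reduced Betti numbers of the metastable and classical $K(\F_2,n)$ agree through degree $3n$. They differ by one in degree $3n+1$, on account of the element $\{\iota,\{\iota,\Sq^1\iota\}\}$.
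\end{example}

We return to an arbitrary prime and turn to the Adams spectral sequence. Let $R$ be the monad $X \mapsto C(\F_p \otimes X)$ on $\M_+$, and put $X^\bullet = R^{\bullet+1}X$. The \emph{Adams spectral sequence} of $X$ is the Bousfield--Kan spectral sequence of the cosimplicial space $GX^\bullet$. We have $\pi_tGX^s = (\Gamma^sH_*X)_t$, so
\[ E_2^{s,t}(X) = \pi^s\pi_tGX^\bullet \qquad (t \geq 1) \]
is the cohomology of the cobar complex of the $\Gamma$-coalgebra $H_*X$.

For a connected pointed space $Y$, the same construction with the monad $Y \mapsto \Oi(\F_p \otimes \Si Y)$ gives a cochain complex $A_t(Y)$ with cohomology $\Ext^{*,t}(Y)$ \cite{BK72a}. The complex depends only on the unstable coalgebra $H_*Y$. Each of its terms is a functor of the graded vector space $\widetilde{H}_*Y$ alone, and vanishes when $\widetilde{H}_*Y = 0$. The following properties are standard instances of the theory of \cite{Bou03}.

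\begin{lemma} \label{lem:A}
\begin{enumerate}
\item If $Y \simeq \Oi V$ with $V \in \Vect_+$, then the natural map $\pi_tY \to A_t(Y)$ is a quasi-isomorphism.
\item Let $Y \to Y^\bullet$ be a coaugmented cosimplicial object of connected pointed spaces whose reduced homology is split as a cosimplicial graded vector space. Then $A_t(Y) \to \Tot A_t(Y^\bullet)$ is a quasi-isomorphism.
\item The map $A_t(Y \times Y') \to A_t(Y) \oplus A_t(Y')$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1) the space $Y$ is an algebra over the monad, so its resolution is split. For (2), every functor preserves split cosimplicial objects, so each row of the coaugmented first quadrant double complex is exact. For (3), apply (2) and then (1) to the product of the canonical resolutions of $Y$ and $Y'$. Its homology is split by the K\"unneth theorem.
\end{proof}

\begin{theorem} \label{thm:adams}
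Let $X \in \M_+$ and $t \geq 1$.
\begin{enumerate}
\item The group $E_2^{s,t}(X)$ is naturally the $s$-th cohomology of the complex
\[ \Phi(X) = \fib\big(A_t(\Oi X) \xrightarrow{j_*} A_t(\Oi DX)\big). \]
In particular it fits into the long exact sequence of Theorem \ref{thm:C}.
\item The map $GX \to \Tot GX^\bullet$ is a $p$-completion. If $H_*X$ has finite type, the spectral sequence converges completely to $\pi_*(GX)^\wedge_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both parts use that $\F_p \otimes X \to \F_p \otimes X^\bullet$ is a split cosimplicial $\F_p$-module. This holds because $\F_p \otimes -$ is the left adjoint in the adjunction defining $R$.

\textbf{Step (1):} Cofree objects.\\
We form $\Phi$ as a mapping cocone, so that it is a functor from the homotopy category of $\M_+$ to cochain complexes. The composite $GX \to \Oi X \to \Oi DX$ is null and so induces the zero map on $A_t$. We obtain natural chain maps
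\[ \pi_tGX \to A_t(GX) \to \Phi(X). \]
Suppose that $X = CV$ with $V \in \Vect_+$. The first map is then a quasi-isomorphism by Lemma \ref{lem:A}(1). The second is one by Proposition \ref{prop:product} and Lemma \ref{lem:A}(3).

\textbf{Step (2):} The $E_2$-page.\\
By Theorem \ref{thm:split} there are isomorphisms of coaugmented cosimplicial graded vector spaces
\[ H_*\Oi X^\bullet \cong S(H_*X^\bullet), \qquad H_*\Oi DX^\bullet \cong S(D(H_*X^\bullet)), \]
compatible with passage to reduced homology. Both are therefore split. In the diagram
\[ \Phi(X) \to \Tot\Phi(X^\bullet) \leftarrow \pi_tGX^\bullet \]
the first map is a quasi-isomorphism by Lemma \ref{lem:A}(2), and the second is one by Step (1). This proves (1).

\textbf{Step (3):} Convergence.\\
Let $Y \to Y^\bullet$ be either of the coaugmented cosimplicial spectra $X \to X^\bullet$ and $DX \to DX^\bullet$. In both cases it splits after tensoring with $\F_p$. By Proposition \ref{prop:tower}(2), each $Y^s$ is connected and each of its homotopy groups has bounded $p$-power exponent, so $Y^s$ is $p$-complete. For a spectrum which is bounded below, the totalization of the stable $\F_p$-Adams resolution is the $p$-completion \cite[Theorem 6.6]{Bou79}. Hence
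\[ \Tot_s Y^s \simeq \Tot_q\Tot_s\big(\F_p^{\otimes q+1} \otimes Y^s\big) \simeq \Tot_q\big(\F_p^{\otimes q+1} \otimes Y\big) \simeq Y^\wedge_p. \]
By Lemma \ref{lem:jh}, $\Tot GX^\bullet$ is therefore the fiber of the $p$-completion of $j \colon \Oi X \to \Oi DX$. The base is simply connected, so this fiber is $(GX)^\wedge_p$ by the fiber lemma \cite[II.5.1]{BK72b}.

If $H_*X$ has finite type, then every $E_2^{s,t}$ is finite by Proposition \ref{prop:tower}(3). Complete convergence follows from \cite[IX.5.4]{BK72b}.
\end{proof}

\end{document}
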